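\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Vehicle Routing Approximation Schemes in Trees\\ by Rounding the Instance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Becker and Paul that min-max vehicle routing in trees has a polynomial-time approximation scheme (PTAS). We replace the light branches of the tree by identical pendant edges, placed by rounding a running total in depth-first order, and then round the depth of every vertex. The resulting instance has integer weights and a constant load bound, so a plain dynamic program solves it exactly. Hall's condition carries solutions between the two instances. One argument covers makespan, client capacity and regret, with any fixed number of depots, and it never exceeds the fleet budget.
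\end{abstract}

\section{Introduction}\label{sec:intro}

A fleet that serves clients from a depot usually faces two limits. Each vehicle can bear only so much \emph{load}, measured for example in distance driven or clients served. The fleet as a whole has a \emph{budget}, such as a number of vehicles or a total distance. Following Becker and Paul~\cite{bp}, we call the problem of minimizing the largest load within a given budget {\sc Min-Max Vehicle Load}.

Their main theorem is a PTAS for this problem in trees. It is stated as a template, and each choice of load needs its own structure theorem and dynamic program. They supply these for {\sc Minimum Makespan Vehicle Routing}, and then describe the changes needed for {\sc Min-Max Client Capacity}, for {\sc Min-Max Regret Routing}, and for a fixed number of depots.

\subsection{Main Contributions}

In Section~\ref{sec:preliminaries} we define {\sc Min-Max Vehicle Load} as a single problem that contains all of these cases. We then prove the theorem once.

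\begin{theorem}\label{thm:main}
For every fixed $\rho$, {\sc Min-Max Vehicle Load} on trees with at most $\rho$ depots has a PTAS.
\end{theorem}

Theorem~\ref{thm:main} follows by binary search from the next statement. Since solutions must respect the budget exactly, this statement also gives the bicriteria results of~\cite{bp} for {\sc Distance-Constrained Vehicle Routing}, {\sc Capacitated Vehicle Routing} and {\sc School Bus Routing}.

\begin{theorem}\label{thm:dual}
Fix $\rho$ and $\ep\in(0,1]$. Given an instance with at most $\rho$ depots and a number $D>0$, one can in polynomial time either find a solution of load at most $(1+\ep)D$ or determine that no solution has load at most $D$.
\end{theorem}

The proof in~\cite{bp} simplifies an optimal \emph{solution}. It divides the tree into three kinds of clusters, distinguishes three ways for a route to meet a cluster, and reassigns clients in several rounds until each route serves few clusters. Its dynamic program rounds loads as it goes, and projects routes toward the root to keep the error small. Regret and multiple depots each require further devices in both halves of the argument.

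We simplify the \emph{instance} instead. The main observation (Lemma~\ref{lem:balance}) is that the light branches can be replaced by identical pendant edges in such a way that any set of vehicles remains solely responsible for nearly the same weight. This is exactly what Hall's condition asks for. The proof therefore needs no clusters and no classification of routes, and its dynamic program does no rounding. The only outside result it uses is the max-flow min-cut theorem, with a polynomial-time flow algorithm.

\subsection{Related Work}

On a star, {\sc Minimum Makespan Vehicle Routing} is scheduling on identical machines. Hochbaum and Shmoys~\cite{hs} gave a PTAS for that problem by binary search over a relaxed test like Theorem~\ref{thm:dual}. For general trees, the ratios known before~\cite{bp} were $2+\ep$ for makespan~\cite{no} and $13.5$ for regret~\cite{bock}. Chen and Marx~\cite{cm18} had announced an approximation scheme for makespan, but Becker and Paul identified a gap in its proof.

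Later work on trees keeps the load bound exact and approximates the budget. Mathieu and Zhou obtained a PTAS for unit-demand {\sc Capacitated Vehicle Routing}~\cite{mz1} and ratio $1.5+\ep$ for unsplittable demands~\cite{mz2}. With Dufay, they obtained a ratio of about $1.691$ for {\sc Distance-Constrained Vehicle Routing}, in time polynomial in the tree size and the distance bound~\cite{dmz}. These papers develop the decomposition approach further. We know of no earlier proof of Theorem~\ref{thm:main} other than that of~\cite{bp}.

Several of our ingredients are borrowed. Giving each light branch to a single vehicle appears in~\cite{cm18,bp}. The backbone and the dynamic program that counts routes by load appear in~\cite{bp}. Lemma~\ref{lem:assign} is a special case of the rounding of Lenstra, Shmoys and Tardos~\cite{lst}, and plays the role of the reassignment lemma of~\cite{bp}; we include its short proof. Trading small jobs for equal units is standard in scheduling~\cite{aawy}, including scheduling on a tree of machines~\cite{schwarz}. Rounding depths in place of edge lengths is also a known device; see, for example,~\cite{km}. Our contribution is Lemma~\ref{lem:balance} and the two-way reduction built on it.

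\section{Preliminaries}\label{sec:preliminaries}

An instance of {\sc Min-Max Vehicle Load} is a tree $T$ on $n$ vertices, some of which are \emph{clients} and between $1$ and $\rho$ of which are \emph{depots}. Each edge has a \emph{weight} $w(e)\ge0$ and a \emph{cost} $c(e)\ge0$. There is also a vehicle fee $c_0\ge0$ and a budget $k$. All numbers are rational, and $w$ and $c$ extend to subgraphs by summation.

A \emph{route} is a subtree $R$ with a \emph{start} $s\in R$, which must be a depot, and an \emph{end} $t\in R$. In a \emph{closed} instance we require $t=s$, and in an \emph{open} instance we do not. Writing $P_{st}$ for the path from $s$ to $t$, we set
\[
\mathrm{load}(R)=w(R)-w(P_{st}),\qquad \mathrm{cost}(R)=c_0+c(R).
\]
A \emph{solution} is a collection of routes that together visit every client and have total cost at most $k$. Its load is the largest load of its routes, and the goal is to minimize this load.

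Suppose the edges have lengths $\ell$. A shortest walk from $s$ to $t$ that visits all of $R$ uses the edges of $P_{st}$ once and the other edges of $R$ twice. The problems of~\cite{bp}, with one depot or several, are therefore the following special cases.
\begin{itemize}
\item {\sc Minimum Makespan Vehicle Routing} minimizes the longest of $k$ tours. Take a closed instance with $w=2\ell$, $c=0$ and $c_0=1$.
\item {\sc Min-Max Regret Routing} minimizes the largest regret of $k$ walks, where regret is length minus the distance between the endpoints. Take the same data in an open instance.
\item {\sc Min-Max Client Capacity} minimizes the largest number of clients served by a tour, subject to total length at most $k$. Take a closed instance with $w=0$, $c=2\ell$ and $c_0=0$, and move each client to the end of a new pendant edge of weight $1$ and cost $0$.
\end{itemize}
Some concrete definition of load is necessary.\footnote{Monotonicity and subadditivity alone do not suffice unless $\mathrm{P}=\mathrm{NP}$. Let the leaves of a star be the vertices of a graph $G$, and give a nonempty set of leaves load $1$ if it is independent in $G$ and load $2$ otherwise. Three vehicles achieve load $1$ exactly when $G$ is $3$-colorable.}

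Root $T$ at a depot. A \emph{leaf} is a vertex without children, and $T_v$ is the subtree formed by $v$ and everything below it. The \emph{branch} of $v$ is $T_v$ together with the edge to the parent of $v$. A path is \emph{vertical} if it joins a vertex to one of its ancestors. A leaf that is neither a client nor a depot can be deleted, so we assume there is none. Since every route contains a depot, we have the following.
\begin{itemize}
\item[$(*)$] If $T_v$ contains no depot, then in every solution some route contains a path from a leaf of $T_v$ to the parent of $v$.
\end{itemize}

To deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:dual}, clear denominators so that all loads are integers in $[0,w(T)]$. If the test succeeds at $D=1/3$, it returns a solution of load $0$. Otherwise, binary search either shows that there is no solution, or finds an integer $D\ge1$ at which the test succeeds and for which the optimum exceeds $D-1$. The solution found then has load at most $1+\ep$ times the optimum. It remains to prove Theorem~\ref{thm:dual}.

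\section{Reduction Overview}\label{sec:reduction}

Let $N=\max\{\rho,\lceil 18/\ep\rceil\}$, and scale the weights so that
\[
D=N^3.
\]
We can then afford an additive error of $18N^2$. We will trade the branches of weight at most $N^2$ for pendant edges of weight exactly $N$, called tokens. A route has room for only $O(N^2)$ tokens, so after pruning it consists of $O(N^2)$ vertical paths. Rounding depths to integers changes the weight of each path by less than $1$. What is left is an integer instance with load bound $O(N^3)$.

\subsection{Simplifying the Instance}

\subsubsection{Finding the Backbone}

Whenever $v$ has parent $u$ and $w(T_v)<N^2<w(T_v)+w(u,v)$, subdivide the edge $(u,v)$ by a vertex $x$ with $w(T_x)=N^2$, splitting its cost arbitrarily. This does not change the problem, because a route gains nothing by using only part of an edge or by ending inside one.

The \emph{backbone} $B$ is the set of vertices $v$ such that $T_v$ contains a depot or $w(T_v)\ge N^2$. It forms a subtree containing the root. If $u\in B$ has a child $v\notin B$, the branch of $v$ is a \emph{twig} with \emph{base} $u$. By $(*)$ every solution visits every base, so we may declare all bases to be clients. The construction ensures two properties.
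\begin{itemize}
\item[(P1)] Each twig has weight at most $N^2$, its base is a client, and it has no depot below its base.
\item[(P2)] If a leaf of $B$ is not a depot, the twigs based there have total weight at least $N^2$.
\end{itemize}

\subsubsection{Replacing Twigs by Tokens}

Let $a(v)$ be the total weight of the twigs based at $v$. List $B$ in depth-first preorder as $v_1,\dots,v_m$, and put $A_j=a(v_1)+\dots+a(v_j)$, with $A_0=0$. The \emph{token tree} $T'$ is obtained by deleting all twigs, keeping the backbone as it is, and attaching
\[
\lfloor A_j/N\rfloor-\lfloor A_{j-1}/N\rfloor
\]
tokens to each $v_j$. A \emph{token} is an edge of weight $N$ and cost $0$ leading to a new client leaf. The budget of $T'$ is $k$ minus the total cost of the deleted twigs. There were at most $n$ twigs, so there are at most $nN$ tokens.

We regard the tokens as the twigs of $T'$. A vertex receives tokens only if it was a base, and it receives at least $N$ of them if $a(v)\ge N^2$. Hence (P1) and (P2) hold in $T'$. Every leaf of $T'$ is then a token leaf or a depot, so $(*)$ holds too.

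Let $b(v)$ be the total weight of the tokens at $v$, and extend $a$ and $b$ to sets by summation. Each prefix sum of $a-b$ lies in $[0,N)$, so
\begin{equation}\label{eq:interval}
|a(I)-b(I)|<N\qquad\text{for every interval } I=\{v_i,v_{i+1},\dots,v_j\}.
\end{equation}

\subsubsection{Rounding the Depths}

Let $d(v)$ be the weight of the path from the root to $v$ in $T'$. The \emph{rounded tree} $T''$ is the same instance as $T'$, except that the edge from $u$ to its child $v$ has weight $\lfloor d(v)\rfloor-\lfloor d(u)\rfloor$. These weights are nonnegative integers, and tokens still have weight $N$. The new weights telescope, so the weight of any vertical path changes by less than $1$.

\subsection{Assignment Lemma}

We will distribute twigs among vehicles using the following form of the rounding in~\cite{lst}.

\begin{lemma}\label{lem:assign}
Consider jobs of size at most $p$, each with a nonempty set of permitted vehicles, and let vehicle $i$ have capacity $\kappa_i\ge0$. Suppose that for every nonempty set $S$ of vehicles, the jobs whose permitted vehicles all lie in $S$ have total size at most $\sum_{i\in S}\kappa_i$. Then in polynomial time we can give each job to a permitted vehicle so that vehicle $i$ receives total size at most $\kappa_i+p$.
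\end{lemma}

\begin{proof}
Jobs of size zero can go to any permitted vehicle. By max-flow min-cut, the others can be split fractionally among their permitted vehicles within the capacities. Join each job to the vehicles that hold a positive amount of it. While this bipartite graph has a cycle, alternately raise and lower the amounts around the cycle at the same rate until one vanishes. This preserves the total at every job and vehicle.

Root each tree of the resulting forest at a vehicle. Give each job to one of its children if it has any, and otherwise to its parent, which already held all of it. Apart from jobs it already held in full, a vehicle receives at most one job, namely its parent.
\end{proof}

\section{Analyzing the Reduction}\label{sec:analysis}

We show that $T$ and $T''$ are nearly equivalent, and then solve $T''$ exactly.

\subsection{Structure Theorem}

\begin{theorem}\label{thm:structure}
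Let $L\le N^3+9N^2$. A solution of load at most $L$ for either of $T$ and $T''$ can be converted in polynomial time into a solution of load at most $L+9N^2$ for the other.
\end{theorem}

We first compare twigs with tokens on the part of the backbone that a collection of routes leaves unvisited.

\begin{lemma}\label{lem:balance}
Let $U\subseteq B$, and suppose that every component of $B\setminus U$ contains a depot. Then
\[
|a(U)-b(U)|\le \frac{\min\{a(U),b(U)\}}{N}+\rho N.
\]
\end{lemma}

\begin{proof}
Split $U$ into maximal intervals of the preorder. By~\eqref{eq:interval}, it suffices to show that there are at most $\min\{a(U),b(U)\}/N^2+\rho$ of them.

By (P2) for both trees, at most $\min\{a(U),b(U)\}/N^2$ intervals end at a leaf of $B$ that is not a depot. Let $v_j$ be the last vertex of any other interval. If $v_j$ is a depot, charge the interval to it. Otherwise $v_j$ is not a leaf of $B$, so $v_{j+1}$ is its child, and $v_{j+1}\notin U$ by maximality. Thus $v_{j+1}$ is the top vertex of a component of $B\setminus U$, and we charge the interval to a depot in that component. No depot is charged twice.
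\end{proof}

\begin{lemma}\label{lem:tokens}
Let $L\le 2N^3$. A solution of load at most $L$ for either of $T$ and $T'$ can be converted in polynomial time into a solution of load at most $L+6N^2$ for the other.
\end{lemma}

\begin{proof}
We go from $T$ to $T'$. For the other direction, exchange $a$ and $b$.

If a route ends inside a twig, move its end to the base of that twig. By (P1), this raises its load by at most $N^2$. Route $i$ now consists of a route $R_i$ inside the backbone and some twig edges, of total weight $q_i$, where
\[
\mathrm{load}(R_i)+q_i\le L+N^2\le 3N^3.
\]
Keep each $R_i$ and discard the old twigs. Treat each new twig as a job whose size is its weight, permitted for vehicle $i$ if its base lies on $R_i$. Bases are clients, so every job has a permitted vehicle.

Let $S$ be a nonempty set of vehicles, and let $U=B\setminus\bigcup_{i\notin S}R_i$. The jobs whose permitted vehicles all lie in $S$ have total size $b(U)$. By $(*)$, every edge of an old twig based in $U$ was used by some route. That route contained the base, so it belongs to $S$. Hence $a(U)\le\sum_{i\in S}q_i$. Each $R_i$ is connected and contains a depot, so Lemma~\ref{lem:balance} applies to $U$ and gives
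\[
b(U)\le\Bigl(1+\frac1N\Bigr)\sum_{i\in S}q_i+\rho N\le\sum_{i\in S}\bigl(q_i+4N^2\bigr),
\]
where we used $q_i\le3N^3$ and $\rho\le N$. By Lemma~\ref{lem:assign} with $p=N^2$, we can attach the new twigs to the routes so that $R_i$ receives weight at most $q_i+5N^2$. All clients are then visited, and all loads are at most $L+6N^2$.

The fees and backbone costs have not changed. The old solution paid for each old twig edge at least once, and the new one pays for each new twig edge exactly once. The two budgets agree once the total twig cost is subtracted from each, so the new solution is within budget.
\end{proof}

\begin{lemma}\label{lem:depths}
Let $L\le 2N^3$. A solution of load at most $L$ for either of $T'$ and $T''$ can be converted in polynomial time into a solution of load at most $L+3N^2$ for the other.
\end{lemma}

\begin{proof}
A \emph{tip} of a route is a vertex of the route with no child on the route. Suppose that a tip $v$ is neither the end of its route nor a token leaf, and that $T'_v$ contains no depot. Then $v$ is not a leaf of $T'$, so by $(*)$ another route also visits $v$. We can therefore delete $v$ from the first route, which increases neither load nor cost. Repeat this as long as possible.

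Now count the tips of a route. One may be its end. Every other token leaf contributes $N$ to the load, so there are at most $2N^2$ of these. Each remaining tip $v$ has a depot in $T'_v$, and these subtrees are disjoint, so there are at most $\rho$ such tips. The edges of the route therefore split into at most $2N^2+\rho+1$ vertical paths, one for each tip. The path $P_{st}$ splits into at most two. Switching between the two weight functions thus changes the load by at most $2N^2+\rho+3\le3N^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Lemmas~\ref{lem:tokens} and~\ref{lem:depths} in the appropriate order. Both apply, since $N\ge18$ gives $L+6N^2\le 2N^3$.
\end{proof}

\subsection{Dynamic Program}

It remains to solve an integer instance exactly. We use the usual dynamic program that counts partial routes by load.

\begin{lemma}\label{lem:dp}
Given an $n$-vertex instance with integer weights and an integer $L\ge1$, we can find a solution of load at most $L$, or determine that there is none, with $(n+1)^{O(L^2)}$ arithmetic operations.
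\end{lemma}

\begin{proof}
A \emph{fragment} is a subtree that may carry a start mark, on a depot, and may carry an end mark. In a closed instance it must carry both on the same vertex, or neither. Its load is the weight of those of its edges that have zero or two marks below them. Its cost is that of its edges, plus $c_0$ if it has a start mark. A fragment with both marks is thus a route, with the correct load and cost. The \emph{type} of a fragment records its load and which marks it carries.

A \emph{piece} at $v$ consists of $v$ and the branches of its first $j\ge0$ children. A \emph{partial solution} for the piece is a collection of fragments in it, each of load at most $L$, that visits all its clients. We require that each vertex lie in at most $n$ fragments, and that every fragment avoiding $v$ have both marks. The \emph{configuration} of a partial solution lists how many fragments of each of the $4(L+1)$ types contain $v$. For every piece and configuration, we store a cheapest partial solution.

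The piece $\{v\}$ is handled by enumeration. To add the branch of the next child $u$, take partial solutions for the current piece and for $T_u$. Pair some fragments containing $u$ with distinct fragments containing $v$, and join each pair by the edge $(v,u)$. This is allowed if no joined fragment repeats a mark or has load above $L$, and every unpaired fragment containing $u$ has both marks. Every partial solution for the larger piece arises in this way, as one sees by cutting the edge $(v,u)$.

Each join adds cost $c(v,u)$, and the type of a joined fragment is determined by the types of its two parts. So only the two configurations and the number of joins for each pair of types matter. We try all $(n+1)^{O(L^2)}$ possibilities.

Finally, a solution never needs more than $n$ routes. Among the entries for the whole tree in which every fragment has both marks, we take the cheapest and compare its cost with the budget.
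\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Build $T''$ and apply Lemma~\ref{lem:dp} with $L=N^3+9N^2$. If no solution is found, Theorem~\ref{thm:structure} shows that $T$ has no solution of load at most $N^3=D$. If one is found, Theorem~\ref{thm:structure} converts it into a solution for $T$ of load at most
\[
N^3+18N^2\le(1+\ep)D.
\]
Since $T''$ has $O(nN)$ vertices, the running time is $(nN)^{O(N^6)}$ times a polynomial in the input size.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Up to a factor of $1+\ep$, min-max vehicle routing in trees with a fixed number of depots reduces to the same problem with integer weights and load bound $O(\ep^{-3})$. The reduction does not depend on how that instance is solved, so any faster exact algorithm for small integer loads gives a faster scheme. For single-depot makespan, the fixed-parameter algorithm of Chen and Marx~\cite{cm19} addresses exactly this integer problem. Our bounds in Lemmas~\ref{lem:balance} and~\ref{lem:depths} grow with $\rho$, and the argument does not settle the case of an unbounded number of depots.

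\end{document}
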